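# A short proof for the three-weight ternary cyclic codes of Ding, Gao and Zhou

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Gao and Zhou determined the weight distributions of five families of ternary cyclic codes and showed that two of the families have optimal duals. We give a short, self-contained proof of all these results. The weight distributions come from completing a square. The dual distance is the BCH bound, applied to a three-term progression among the zeros.

## 1. The theorem

Let $m\ge3$ be odd, and put
$$q=3^m,\qquad n=q-1,\qquad \delta=3^{(m-1)/2},$$
so that $q=3\delta^2$. Let $F=\mathbb F_q$, and let $\operatorname{Tr}:F\to\mathbb F_3$ be the trace. For an integer $v$, let $C_v$ be the code consisting of the words
$$f_{a,b}(x)=\operatorname{Tr}(ax+bx^v)\quad(x\in F^*),\qquad a,b\in F.$$
When the coordinates are ordered as powers of a primitive element, this is the cyclic code $\mathcal C_{(1,v,3,m)}$ of [1].

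**Theorem.** *Let $\sigma=3^h$ with $h\geq 1$ and $\gcd(h,m)=1$, and suppose that*
$$(\sigma+1)v\equiv2\pmod n. \tag{1}$$
*Then $C_v$ has dimension $2m$, and its nonzero weights are as follows.*

| $v$ even: weight | number of words | $v$ odd: weight | number of words |
|---|---|---|---|
| $2\delta^2-\delta$ | $n(\delta^2+\delta)$ | $2\delta^2-2\delta$ | $n(\delta^2+\delta)/2$ |
| $2\delta^2$ | $n(\delta^2+1)$ | $2\delta^2$ | $n(2\delta^2+1)$ |
| $2\delta^2+\delta$ | $n(\delta^2-\delta)$ | $2\delta^2+2\delta$ | $n(\delta^2-\delta)/2$ |

*If $v$ is even, then $C_v^\perp$ is an $[n,n-2m,4]$ code, and no ternary $[n,n-2m]$ code has larger minimum distance. If $v$ is odd, then $C_v^\perp$ is an $[n,n-2m,2]$ code.*

The two halves of the table are Tables I and II of [1].

**The five families.** For $2h\mid m+1$, put
$$v_h=\frac{3^{m+1}-1}{3^h+1}.$$
Then $\gcd(h,m)=1$ and $(3^h+1)v_h=3n+2$. The integer $v_h$ is even, being a multiple of $3^h-1$, whereas $n/2$ is odd. So $v_h$ is an even solution of (1), and $v_h+n/2$ is an odd one. The exponents in [1] are, in order,
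$$v_1,\qquad v_{(m+1)/8},\qquad v_h+\tfrac n2,\qquad v_{(m+1)/8}+\tfrac n2,\qquad v_{(m+1)/4}+\tfrac n2 .$$
The Theorem therefore contains every theorem of [1], namely IV.3, IV.6, IV.8, IV.13 and V.2.

The first family formally allows $m=1$. The code is then all of $\mathbb F_3^2$, which agrees with the table. Its dual is zero, so the statement about duals requires $m\ge3$.

## 2. Previous proofs and what is new

The Theorem is known. The contribution of this note is its proof.

In [1], the substitution $x=\pm z^{\sigma+1}$ reduces the weights to the quadratic forms
$$Q_{a,b}(z)=\operatorname{Tr}(az^{\sigma+1}+bz^2).$$
The two distributions needed are then quoted from Feng and Luo [2] and from earlier work of Zhou and Ding. The duals are handled through the Ding–Helleseth criterion [3]. For each of the two families, this requires solving two equations, each in four cases.

Li, Li, Helleseth and Ding [4, Theorem 1(ii)] obtained the weight distributions under condition (1), in every odd characteristic, by transferring them from previously known codes. The dual distance is also known under (1) and under more general congruences; see the table in Bao and Zou [5].

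The simplest direct proof I know is that of Zhou and Ding [6], who treat the same quadratic forms and, for even $v$, an equivalent code. After the substitution, their proof has four ingredients:

1. The bound $\operatorname{rank}Q_{a,b}\ge m-2$, quoted from [2]. It rests on counting the roots of a linearized polynomial of degree $\sigma^2$.
2. An elimination between two such polynomials, which shows that $Q_{a,b}$ and $Q_{-a,b}$ cannot both be degenerate.
3. The first two moments of the weights. The second moment requires counting the solutions of four systems of equations for each table.
4. For the dual, a case analysis of words of weight two and three, according to their signs and the quadratic characters of their positions.

Here **one identity, equation (6), replaces ingredients 1 and 2 and the second moment**. It lists all the degenerate forms $Q_{a,b}$ explicitly, with their ranks. **The BCH bound replaces ingredient 4**, with no cases. To my knowledge, neither argument has been used for these codes before.

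The proof uses only basic facts about finite fields and linear algebra. I keep the passage to quadratic forms, which is used in [1, 6] and goes back to Trachtenberg [7]. The Vandermonde argument is that of Hocquenghem and of Bose and Ray-Chaudhuri; see [8, Ch. 7].

The key lemma has two relatives. McGuire and Yılmaz [9] relate the single form $\operatorname{Tr}(z^{p+1}-z^2)$ to the trace-zero hyperplane by means of $z\mapsto z^p-z$. Trace criteria of a similar kind occur in Bluher's study [10] of $x^{\sigma+1}+ax+b$.

## 3. Proof of the Theorem

### Step 1. From weights to quadratic forms

Let $\omega=e^{2\pi i/3}$, and define
$$S(a,b)=\tfrac13\operatorname{Re}\sum_{z\in F}\omega^{Q_{a,b}(z)} .$$
Since $\operatorname{Re}\omega^{\pm1}=-\frac12$, the form $Q_{a,b}$ is nonzero at exactly $2\delta^2-2S(a,b)$ points.

Diagonalize $Q_{a,b}$ over $\mathbb F_3$. The sum then splits into $m$ factors $\sum_{j\in\mathbb F_3}\omega^{tj^2}$. Such a factor equals $3$ if $t=0$, and $t\sqrt{-3}$ if $t=\pm1$. So a form of rank $r$ has sum $\pm3^{m-r}(\sqrt{-3})^r$, and
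$$S(a,b)=0\ \text{ if $r$ is odd},\qquad S(a,b)=\pm\delta\ \text{ if } r=m-1. \tag{2}$$

By (1), $\gcd(\sigma+1,n)=2$. Also $-1$ is a nonsquare in $F$, because $m$ is odd. Hence, as $z$ runs over $F^*$, the elements $z^{\sigma+1}$ and $-z^{\sigma+1}$ together cover $F^*$ twice. By (1) again,
$$f_{a,b}(z^{\sigma+1})=Q_{a,b}(z),\qquad
f_{a,b}(-z^{\sigma+1})=\begin{cases}Q_{-a,b}(z)&(v\text{ even}),\\-Q_{a,b}(z)&(v\text{ odd}).\end{cases}$$
Therefore
$$\operatorname{wt}f_{a,b}=2\delta^2-S(a,b)-S(-a,b)\qquad(v\text{ even}), \tag{3}$$
$$\operatorname{wt}f_{a,b}=2\delta^2-2S(a,b)\qquad(v\text{ odd}). \tag{4}$$

### Step 2. Completing the square

Recall that the radical of a quadratic form $Q$ on $F$ is the space of all $u$ such that $Q(z+u)=Q(z)$ for every $z$. It has dimension $m-\operatorname{rank}Q$, and $Q$ is degenerate if the radical is nonzero.

**Lemma.** *If $(a,b)\ne(0,0)$ and $Q_{a,b}$ is degenerate, then $Q_{a,b}$ has rank $m-1$ or $m-2$, and $Q_{-a,b}$ has rank $m$. Exactly $n\delta^2$ pairs $(a,b)$ give rank $m-1$.*

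*Proof.* For $u\in F^*$, put
$$c=au^{\sigma+1},\qquad e=bu^2-c-c^{1/\sigma}, \tag{5}$$
where $c^{1/\sigma}$ is the unique $\sigma$-th root of $c$ in $F$. Since $\operatorname{Tr}(cz^{2\sigma})=\operatorname{Tr}(c^{1/\sigma}z^2)$ and $-2=1$ in $F$, we have
$$\boxed{\,Q_{\pm a,b}(uz)=\operatorname{Tr}\big(c\,(z^\sigma\mp z)^2\big)+\operatorname{Tr}(ez^2).\,} \tag{6}$$

The expression $z^\sigma-z$ is invariant under $z\mapsto z+1$. So $u$ lies in the radical of $Q_{a,b}$ exactly when $\operatorname{Tr}(ez^2)$ is invariant too. This means that $\operatorname{Tr}(e(2z+1))=0$ for all $z$, that is, $e=0$.

Suppose that $e=0$ and $(a,b)\neq(0,0)$. Then $c\ne0$ by (5), so the form $T(y)=\operatorname{Tr}(cy^2)$ is nondegenerate. Now (6) reads
$$Q_{-a,b}(uz)=T(z^\sigma+z),\qquad Q_{a,b}(uz)=T(z^\sigma-z).$$

The linear map $z\mapsto z^\sigma+z$ is bijective, because $z^\sigma=-z$ implies $z=z^{\sigma^m}=(-1)^mz=-z$. Hence $Q_{-a,b}$ has rank $m$.

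The linear map $z\mapsto z^\sigma-z$ has kernel $\mathbb F_3$, because $\gcd(h,m)=1$. Its image is therefore the whole hyperplane $H=\ker\operatorname{Tr}$, and $Q_{a,b}$ has the same rank as $T|_H$. With respect to the bilinear form $\operatorname{Tr}(cyy')$ of $T$, the hyperplane $H$ is the orthogonal complement of $c^{-1}$. So the radical of $T|_H$ is $H\cap\mathbb F_3c^{-1}$, and
$$\operatorname{rank}Q_{a,b}=\begin{cases}m-1&\text{if }\operatorname{Tr}(c^{-1})\ne0,\\ m-2&\text{if }\operatorname{Tr}(c^{-1})=0.\end{cases}$$

Finally, there are $2\delta^2\cdot n$ pairs $(c,u)\in F^*\times F^*$ with $\operatorname{Tr}(c^{-1})\neq0$. Each determines one pair $(a,b)$ through (5) with $e=0$. Every pair $(a,b)$ of rank $m-1$ arises exactly twice, once for each nonzero vector $u$ in its radical. So there are $n\delta^2$ such pairs. ∎

### Step 3. The weight distributions

By (2) and the Lemma, $S(a,b)=\pm\delta$ for exactly $n\delta^2$ nonzero pairs, and $S(a,b)=0$ for all other nonzero pairs. Let $M_\pm$ be the number of nonzero pairs with $S(a,b)=\pm\delta$.

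When we sum the definition of $S$ over all $(a,b)$, only $z=0$ contributes, so the total is $q^2/3$. Subtracting $S(0,0)=q/3$ gives $\delta(M_+-M_-)=n\delta^2$. Together with $M_++M_-=n\delta^2$, this yields
$$M_\pm=\tfrac12n(\delta^2\pm\delta).$$

For odd $v$, equation (4) shows that $M_\pm$ pairs give weight $2\delta^2\mp2\delta$.

For even $v$ and $(a,b)\ne(0,0)$, the Lemma shows that at most one of $S(a,b)$ and $S(-a,b)$ is nonzero. So by (3), $2M_\pm$ pairs give weight $2\delta^2\mp\delta$.

In both cases, the rest of the $q^2-1=n(3\delta^2+1)$ nonzero pairs give weight $2\delta^2$. All these weights are positive, since $\delta\ge3$. Hence $(a,b)\mapsto f_{a,b}$ is injective. This proves the dimension and the table.

### Step 4. The duals

A ternary word $(w_x)_{x\in F^*}$ lies in $C_v^\perp$ if and only if
$$\sum_x w_x\,x^v=\sum_x w_x\,x=0.$$
No word of weight one satisfies these equations. If $v$ is odd, the word with $w_1=w_{-1}=1$ and zeros elsewhere does, so the minimum distance is $2$.

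Let $v$ be even. Raising the first sum to the power $\sigma$ gives $\sum_x w_xx^{\sigma v}=0$. Condition (1) says precisely that **$v,\,1,\,\sigma v$ is an arithmetic progression modulo $n$**. So, with $t_x=x^{1-v}$,
$$\sum_x (w_xx^v)\,t_x^{\,j}=0\qquad(j=0,1,2). \tag{7}$$

The homomorphism $x\mapsto t_x$ is injective. Indeed, if $x^v=x$, then $x^2=x^{\sigma+1}$ by (1). Thus $x=\pm1$, and so $x=x^v=1$. Any three columns $(1,t_x,t_x^2)$ therefore form a nonsingular Vandermonde matrix, and (7) forces every nonzero $w$ to have weight at least $4$.

Conversely, a ternary $[n,n-2m]$ code of minimum distance at least $5$ would have disjoint balls of radius two. This would give
$$1+2n^2=1+2n+4\binom n2\le 3^{2m}=(n+1)^2,$$
which is false for $n>2$. So $C_v^\perp$ has minimum distance $4$ and is optimal. The Theorem is proved. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

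**Cross-correlation.** The closing observation of [1] follows at once. For odd $v$, condition (1) gives $\gcd(v,n)=1$. The correlations between an $m$-sequence of period $n$ and its $v$-decimation are the sums $\sum_{x\ne0}\omega^{f_{a,-1}(x)}$ with $a\in F^*$. These sums are real, because $f_{a,-1}$ is an odd function. Hence they equal $n-\frac32\operatorname{wt}f_{a,-1}$, which is $-1$ or $-1\pm3^{(m+1)/2}$.

**The weight of each word.** The proof also identifies which words have which weight. For a nonzero pair, $S(a,b)=0$ unless
$$(a,b)=\big(cu^{-\sigma-1},\ (c+c^{1/\sigma})u^{-2}\big)\quad\text{with } c,u\in F^*\text{ and }\ t=\operatorname{Tr}(c^{-1})=\pm1 .$$
In that case, with $\eta$ the quadratic character of $F$,
$$S(a,b)=t\,\eta(c)\,(-3)^{(m-1)/2}.$$

To prove this, use the classical Gauss sum $\sum_{y\in F}\omega^{T(y)}=\eta(c)(\sqrt{-3})^m$, valid for odd $m$ [11, Theorems 5.15 and 5.33]. The space $F$ is the orthogonal sum of $H$ and $\mathbb F_3c^{-1}$, and $T(c^{-1})=t$. So the Gauss sum equals $t\sqrt{-3}\sum_{y\in H}\omega^{T(y)}$. The sum over $H$ is therefore the real number $t\,\eta(c)(-3)^{(m-1)/2}$. It equals $S(a,b)$, because $z\mapsto z^\sigma-z$ is three-to-one onto $H$. Equations (3) and (4) now give the weight of every word.
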